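\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\df}{:=}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

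\begin{document}
\title[Denominators of Witten--Kontsevich numbers]{$p$-adic Fock spaces and the denominators of Witten--Kontsevich numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC(2020): 14H10, 14N35, 11S80, 17B69.}

\begin{abstract}
We determine the least common denominator of the $\psi$-class intersection numbers on moduli spaces of stable curves of genus $g$, and for each prime $p\geq 5$ we find the first intersection number in which the full power of $p$ occurs. This proves a conjecture of Liu and Xu. The method is to complete a Fock space with respect to the $p$-adic sup-norm of an integral basis and to read Buryak's formula for the $n$-point function as the value of a continuous character map. We also show that the least common denominator of all Chern numbers of these moduli spaces is a number of Minkowski, which is strictly larger once $g\geq 10$.
\end{abstract}
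\maketitle
\tableofcontents

\section{Introduction}
In this paper we use $p$-adic completions of Fock spaces to study the arithmetic of the Witten--Kontsevich numbers
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\df\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
Here $\Mbar_{g,n}$ is the moduli stack of stable $n$-pointed curves of genus $g$, and $\psi_i$ is the first Chern class of the cotangent line at the $i^{th}$ point. These numbers are rational, and they are determined by the KdV hierarchy \cite{Witten, Kontsevich}. Let $D_{g,n}$ be their least common denominator for fixed $g$ and $n$, and let $D_g$ be the least common multiple of the $D_{g,n}$ over all $n$. The first values of $D_g$ are
\[
24,\qquad 5760,\qquad 2903040,\qquad 1393459200.
\]

The study of these denominators goes back to Itzykson and Zuber \cite{IZ}, who suggested that they are divisible by the orders of automorphism groups of Riemann surfaces. Liu and Xu \cite{LiuXu} proved this by establishing lower bounds for $D_g$. On the basis of machine computations they conjectured in \cite[Section 2]{LiuXu} that $D_g$ equals the integer $\delta_g$ with $p$-adic valuations
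\begin{equation}\label{eq:delta}
v_2(\delta_g)=3g+v_2(g!),\qquad v_3(\delta_g)=g+v_3(g!),\qquad v_p(\delta_g)=\floor{\frac{2g}{p-1}}\quad(p\geq 5).
\end{equation}
Their conjecture has a second part, which names, for each $p\geq 5$, the first intersection number whose denominator contains the full power of $p$. As far as we know, neither part has been proved before.

The difficulty lies in the upper bound. The standard recursions divide by $2d+1$ or by $(2d+1)!!$ at every step, and they conceal a great deal of cancellation. The orders of the stabilizers do not bound the denominators either: pointed curves of genus one have $2$, $4$ or $6$ automorphisms, whereas $\langle\tau_1\rangle_1=1/24$. Level structures do give a bound, namely Minkowski's number
\[
M(2g)\df\prod_p p^{k_p+v_p(k_p!)},\qquad k_p\df\floor{\frac{2g}{p-1}},
\]
the least common multiple of the orders of the finite subgroups of $\GL_{2g}(\QQ)$ \cite{Minkowski}. This agrees with $\delta_g$ at $2$ and $3$, but it is larger than $\delta_g$ for every $g\geq 10$. We shall see that $M(2g)$ is the best bound valid for arbitrary Chern numbers, so the conjecture expresses a special property of the $\psi$-classes.

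Our norms and terminology follow the work of Franc and Mason \cite{FrancMason} on $p$-adic vertex operator algebras. They complete the Heisenberg Fock space with respect to sup-norms attached to an integral basis and a radius. Infinite sums of states then become states, and the character map extends by continuity because it is defined over $\Zp$. Congruences between states thereby produce congruences between characters. We use similar language for Buryak's formula \cite{Buryak}, which builds on the work of Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ} on double ramification cycles. It expresses the generating function of the Witten--Kontsevich numbers as a Gaussian average of an explicit power series, and a Gaussian average is a specialization of the Heisenberg character. With a suitable integral basis the power series is a state of norm at most one, which gives the upper bound. The second part of the conjecture comes from reducing the character map modulo $p$. Buryak's formula carries all of the geometry in this argument, and what we add is arithmetic.

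The paper is organized as follows. Section \ref{s:primer} recalls the $n$-point functions and Buryak's formula. In Section \ref{s:fock} we introduce the completed Fock spaces and their character map. Section \ref{s:bound} contains the upper bound, and Section \ref{s:congruences} contains the congruences which show that it is attained. Together they establish the following two results.

\begin{thm}\label{t:main}
For every $g\geq 1$ we have $D_g=\delta_g$. Moreover, for $n\geq 1$ we have $D_{g,n}=\delta_g$ if and only if $n\geq\floor{g/2}+1$.
\end{thm}

\begin{thm}\label{t:extremal}
Let $p\geq 5$ be prime, let $h=(p-1)/2$, and write $g=kh+r$ with $k\geq 1$ and $0\leq r<h$. Call a Witten--Kontsevich number of genus $g$ \emph{extremal} if its denominator is divisible by $p^k$.
\begin{enumerate}
\item[(a)] If $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ is extremal, then $n\geq k+1$.
\item[(b)] If it is extremal and $n=k+1$, then $d_i\geq h$ for every $i$.
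\item[(c)] The number $\langle\tau_h^k\,\tau_{kp+3r-2}\rangle_g$ is extremal. More precisely,
\[
p^k\,\langle\tau_h^k\,\tau_{kp+3r-2}\rangle_g\equiv\frac{\left((-1)^{h+1}(p-2)!!\right)^k}{24^r\,r!}\pmod p.
\]
\end{enumerate}
\end{thm}

Order the intersection numbers of genus $g$ by $n$, and then lexicographically by $d_1\leq\cdots\leq d_n$. Theorem \ref{t:extremal} shows that the number in (c) is the first extremal one, which is the second part of the conjecture.

Finally, in Section \ref{s:chern} we allow arbitrary vector bundles. A \emph{Chern number} of $\Mbar_{g,n}$ will mean the integral of a polynomial with integer coefficients in the Chern classes of algebraic vector bundles on this stack. All Hodge integrals are of this kind.

\begin{thm}\label{t:chern}
For $g\geq 2$, the least common denominator of the Chern numbers of the stacks $\Mbar_{g,n}$, $n\geq 0$, is $M(2g)$.
\end{thm}

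\subsection{Notation and terminology}
Moduli stacks are taken over $\CC$. The letter $p$ always denotes a prime.
\begin{enumerate}
\item[---] $v=v_p$ is the $p$-adic valuation. For a polynomial $f$ over $\Qp$, we write $v(f)$ for the least valuation of a coefficient, and $\abs{f}=p^{-v(f)}$. Gauss's lemma says that $v(ff')=v(f)+v(f')$;
\item[---] we often use Legendre's estimate $v(m!)\leq(m-1)/(p-1)$, valid for $m\geq 1$;
\item[---] $(2j-1)!!=1\cdot3\cdots(2j-1)$, and $(-1)!!=1$;
\item[---] $a=(a_1,\ldots,a_n)$ and $x=(x_1,\ldots,x_n)$ are indeterminates, and $X=x_1+\cdots+x_n$;
\item[---] $\hbar$ is an indeterminate whose exponent records the genus.
\end{enumerate}

\section{Primer on \texorpdfstring{$n$}{n}-point functions}\label{s:primer}
In this Section we collect the facts about intersection numbers that we need.

\subsection{The string equation}
For $n\geq 1$ and $2g-2+n>0$, the \emph{$n$-point function} of genus $g$ is
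\[
F_{g,n}(x)\df\sum_{d_1,\ldots,d_n\geq 0}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,x_1^{d_1}\cdots x_n^{d_n}.
\]
It is a symmetric homogeneous polynomial of degree $3g-3+n$, and $v(D_{g,n})$ is the larger of $0$ and $-v(F_{g,n})$. The following formulas are standard \cite{Witten, Kontsevich}:
\begin{equation}\label{eq:basic}
F_{0,n}=X^{n-3},\qquad F_{g,1}=\frac{x_1^{3g-2}}{24^g\,g!},\qquad F_{g,n+1}(x,0)=XF_{g,n}(x).
\end{equation}
The last one is the string equation. As is customary, we use the first one to define $F_{0,2}=X^{-1}$.

\begin{lem}\label{l:monotone}
For $g,n\geq 1$, the integer $D_{g,n}$ divides $D_{g,n+1}$.
\end{lem}
\begin{proof}
The string equation and Gauss's lemma give $v(F_{g,n+1})\leq v(XF_{g,n})=v(F_{g,n})$ at every prime.
\end{proof}

\subsection{Buryak's formula}
Let $n\geq 2$. Set $w_{ij}\df a_ix_j-a_jx_i$ and
\[
s(z)\df\sum_{g\geq 0}\frac{z^{2g}\hbar^g}{4^g\,(2g+1)!},
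\]
so that $zs(z)=e^{z/2}-e^{-z/2}$ when $\hbar=1$. For a permutation $\sigma$ of $\{1,\ldots,n\}$ with $\sigma(1)=1$, define
\[
y_j^\sigma\df\sum_{i=1}^{j}w_{\sigma(i)\sigma(j+1)},\qquad
T_\sigma\df x_{\sigma(2)}\cdots x_{\sigma(n-1)}\prod_{j=1}^{n-1}\frac{y_j^\sigma\,s(y_j^\sigma)}{w_{\sigma(j)\sigma(j+1)}}.
\]
Summing over all such permutations, we obtain a series
\[
P=\sum_{g\geq 0}P_g(a;x)\hbar^g\df\sum_{\sigma(1)=1}T_\sigma .
\]
The coefficient $P_g$ is homogeneous of degree $2g$ in $a$ and of degree $2g+n-2$ in $x$.

\begin{dfn}\label{d:character}
The \emph{character map} $Z\colon\ZZ[a,x]\to\ZZ[x]$ is the $\ZZ[x]$-linear map with
\[
Z(a_1^{2i_1}\cdots a_n^{2i_n})=\prod_{j=1}^n(2i_j-1)!!\,(-x_j)^{i_j}
\]
that kills every monomial in $a$ having an odd exponent. We extend $Z$ linearly to larger rings of coefficients.
\end{dfn}

\begin{thm}[\cite{BSSZ, Buryak}]\label{t:buryak}
Let $n\geq 2$. Each $P_g$ is a polynomial in $a$ and $x$, and
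\begin{equation}\label{eq:buryak}
X\sum_{g\geq 0}F_{g,n}\hbar^g=\exp\left(\frac{\hbar X^3}{24}\right)\sum_{g\geq 0}Z(P_g)\hbar^g .
\end{equation}
$\hfill\Box$
\end{thm}

In \cite{Buryak} this is written with $\hbar=1$, and with $Z(f)$ in the form of the Gaussian integral
\[
\int_{\RR^n}f(\sqrt{-1}\,a;x)\prod_{j=1}^n\frac{e^{-a_j^2/2x_j}\,da_j}{\sqrt{2\pi x_j}}.
\]
The powers of $\hbar$ are recovered by homogeneity. The relation with an earlier formula of Okounkov \cite{Okounkov} is explained in \cite{AHS}.

\begin{ex}
If $n=2$ then $P=s(w_{12})$ and $Z(w_{12}^{2g})=(2g-1)!!\,(-x_1x_2X)^g$. Thus
\[
F_{2,2}=\frac{X^5}{1152}-\frac{x_1x_2X^3}{576}+\frac{x_1^2x_2^2X}{640},
\]
and the coefficient of $x_1^2x_2^3$ is the familiar value $\langle\tau_2\tau_3\rangle_2=29/5760$.
\end{ex}

We need two further properties of $P$. The second is a form of a formula in \cite{BSSZ}, and we include the short deduction.

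\begin{lem}\label{l:special}
The series $P$ satisfies:
\begin{enumerate}
\item[(a)] $P(a_1+tx_1,\ldots,a_n+tx_n;x)=P(a;x)$ for an indeterminate $t$;
\item[(b)] $P(a;x_1,0,\ldots,0)=x_1^{n-2}\prod_{j=2}^n s(a_jx_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
The substitution in (a) fixes every $w_{ij}$, and hence every $T_\sigma$.

For (b), note first that $P_0$ is a polynomial of degree $0$ in $a$, so that $P_0=Z(P_0)=X^{n-2}$ by \eqref{eq:basic} and \eqref{eq:buryak}. Now replace $x_j$ by $\varepsilon x_j$ for all $j\geq 2$. In $T_\sigma$, the prefactor is multiplied by $\varepsilon^{n-2}$, and each of the $n-2$ denominators $w_{\sigma(j)\sigma(j+1)}$ with $j\geq 2$ is multiplied by $\varepsilon$. The remaining denominator equals $-a_{\sigma(2)}x_1$ at $\varepsilon=0$. So $T_\sigma$ is regular at $\varepsilon=0$, where moreover $y_j^\sigma=-a_{\sigma(j+1)}x_1$. Since $s$ is even, the value of $T_\sigma$ at $\varepsilon=0$ is its constant term in $\hbar$ multiplied by $\prod_{j\geq 2}s(a_jx_1)$. The constant terms add up to $P_0(x_1,0,\ldots,0)=x_1^{n-2}$, and the Lemma follows.
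\end{proof}

\section{\texorpdfstring{$p$}{p}-adic Fock spaces}\label{s:fock}
We now complete the polynomial ring on which $Z$ is defined. The choice of integral basis is dictated by the integers $\delta_g$ of \eqref{eq:delta}, where $\delta_0=1$.

\subsection{An integral form and its completions}
\begin{lem}\label{l:delta}
For all $g,g'\geq 0$:
\begin{enumerate}
\item[(a)] $\delta_g\delta_{g'}$ divides $\delta_{g+g'}$;
\item[(b)] both $24^gg!$ and $4^g(2g+1)!$ divide $\delta_g$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $\floor{2g/(p-1)}$ and $v(g!)$ are superadditive in $g$. For (b) at $p=2$, both numbers have valuation $3g+v_2(g!)$, since $v_2((2g+1)!)=g+v_2(g!)$. If $p$ is odd, then Legendre's estimate gives
\[
v(g!)\leq v((2g+1)!)\leq\floor{2g/(p-1)}\leq v(\delta_g).
\]
This leaves only $24^gg!$ at $p=3$, where the valuation is exactly $v_3(\delta_g)$.
\end{proof}

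By part (a), the lattice $\bigoplus_{g\geq 0}\delta_g^{-1}\hbar^g\,\Zp[a,x]$ is a subring of $S\df\Qp[\hbar,a,x]$. As in \cite[Section 9]{FrancMason}, we attach to this integral form a family of sup-norms.

\begin{dfn}
For $0<\rho\leq 1$ and $f=\sum_gf_g\hbar^g\in S$, set
\[
\abs{f}_\rho\df\sup_g\,\abs{\delta_gf_g}\rho^g .
\]
The \emph{$p$-adic Fock space} $S_\rho$ is the completion of $S$ with respect to this norm.
\end{dfn}

A formal series $\sum_gf_g\hbar^g$ with coefficients $f_g\in\Qp[a,x]$ belongs to $S_\rho$ precisely when $\abs{\delta_gf_g}\rho^g\to 0$, and its norm is then given by the same formula. These are the only elements of $S_\rho$ that we shall meet.

\begin{prop}\label{p:banach}
Let $0<\rho\leq 1$.
\begin{enumerate}
\item[(a)] $S_\rho$ is a Banach ring, and $\abs{ff'}_\rho\leq\abs{f}_\rho\abs{f'}_\rho$.
\item[(b)] Suppose that $\Pi\in\Zp[a,x]$ is nonzero modulo $p$, and that $f$ is a formal series in $\hbar$ with coefficients in $\Qp[a,x]$. If $\Pi f\in S_\rho$, then $f\in S_\rho$ and $\abs{f}_\rho=\abs{\Pi f}_\rho$.
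\item[(c)] The character map extends to a continuous map $Z\colon S_\rho\to S_\rho$ with $\abs{Z(f)}_\rho\leq\abs{f}_\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{l:delta}(a) gives $\abs{\delta_{g+g'}f_gf'_{g'}}\leq\abs{\delta_gf_g}\abs{\delta_{g'}f'_{g'}}$, and (a) follows from the strong triangle inequality. Part (b) is Gauss's lemma, applied to each coefficient. As for (c), the map $Z$ is $\Qp[\hbar]$-linear and carries $\Zp[a,x]$ into itself. So the inequality holds on $S$, and it passes to the completion.
\end{proof}

\subsection{The character map modulo \texorpdfstring{$p$}{p}}
Let $A$ be a commutative $\Zp[x]$-algebra, and let $\ell_1,\ldots,\ell_m$ be linear forms in $a$ with coefficients in $A$. Then \emph{Wick's formula} holds:
\begin{equation}\label{eq:wick}
Z(\ell_1\cdots\ell_m)=\sum_{\mu}\prod_{\{i,j\}\in\mu}Z(\ell_i\ell_j),
\end{equation}
where $\mu$ runs over the perfect matchings of $\{1,\ldots,m\}$. Indeed, both sides are multilinear, and they agree when each $\ell_i$ is one of the variables $a_j$.

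\begin{rmk}
The normalized graded traces of the Heisenberg vertex operator algebra obey the same rule \cite{MasonTuite}. On states built from the square-bracket modes $a_j[-1]$, the contraction of two modes is a multiple of the Eisenstein series of weight $2$. For orthogonal generators $a_j$, replacing the contraction of $a_j$ with itself by $-x_j$ turns the character map of \cite{FrancMason} into $Z$. This explains our terminology.
\end{rmk}

The next Lemma uses the standard device of a free action of a cyclic group.

\begin{lem}\label{l:wickmodp}
Let $p$ be odd, let $b$ be a linear form in $a$ over $A$, and let $f\in A[a]$. Then $Z(b^pf)\in pA$.
\end{lem}
\begin{proof}
We may assume that $f$ is a product of linear forms. Apply \eqref{eq:wick} to $b^pf$, and let $\ZZ/p\ZZ$ act on the matchings by cyclically permuting the $p$ copies of $b$. The summand is constant on orbits. A fixed matching cannot pair a copy of $b$ with a factor of $f$, since the group moves the former and fixes the latter. It would therefore pair the $p$ copies of $b$ among themselves, which is impossible as $p$ is odd. So every orbit has $p$ elements.
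\end{proof}

\section{The upper bound}\label{s:bound}
The series $P$ does not belong to $S$, but it becomes a state after completion.

\begin{prop}\label{p:state}
Let $p$ be any prime, let $n\geq 2$ and let $0<\rho<1$. Then $P$ and $\exp(\hbar X^3/24)$ belong to the closed unit ball of $S_\rho$.
\end{prop}
\begin{proof}
By Lemma \ref{l:delta}(b), the unit ball contains $\exp(\hbar X^3/24)$, and it contains $s(y)$ for every $y\in\ZZ[a,x]$. Let $\Pi=\prod_{i<j}w_{ij}$, which is nonzero modulo $p$. The denominator of $T_\sigma$ is, up to sign, a product of distinct factors of $\Pi$. Hence $\Pi T_\sigma$ is the product of an element of $\ZZ[a,x]$ with $n-1$ series of the form $s(y)$. Proposition \ref{p:banach}(a) and the strong triangle inequality now place $\Pi P$ in the unit ball. The coefficients of $P$ are polynomials by Theorem \ref{t:buryak}, so Proposition \ref{p:banach}(b) applies and gives the claim.
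\end{proof}

\begin{cor}\label{c:upper}
We have $\delta_gP_g\in\ZZ[a,x]$ for all $g\geq 0$. For all $g,n\geq 1$, the integer $D_{g,n}$ divides $\delta_g$.
\end{cor}
\begin{proof}
Fix $p$. Proposition \ref{p:state} says that $\abs{\delta_gP_g}\rho^g\leq 1$ for all $\rho<1$. Letting $\rho\to 1$, we obtain $\abs{\delta_gP_g}\leq 1$.

For $n\geq 2$, Propositions \ref{p:banach} and \ref{p:state} show that the right side of \eqref{eq:buryak} lies in the unit ball of every $S_\rho$ with $\rho<1$. The same limit gives $\abs{\delta_gXF_{g,n}}\leq 1$, and so $\abs{\delta_gF_{g,n}}\leq 1$ by Gauss's lemma. For $n=1$ this inequality follows from \eqref{eq:basic} and Lemma \ref{l:delta}(b). Since $p$ was arbitrary, the Corollary is proved.
\end{proof}

When $n$ is fixed and $g$ is large, the double factorials in Definition \ref{d:character} cancel about half of the denominator.

\begin{prop}\label{p:fixedn}
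For $p\geq 5$ and $g,n\geq 1$ we have
\[
v(g!)\leq v(D_{g,n})\leq\frac{g}{p-1}+n(1+\log_p2g).
\]
\end{prop}
\begin{proof}
The lower bound and the case $n=1$ follow from \eqref{eq:basic} and Lemma \ref{l:monotone}. Let $n\geq 2$ and put $\lambda=1+\log_p2g$. For $0\leq i\leq g$, the sum of the base $p$ digits of $2i$ is at most $(p-1)\lambda$, so Legendre's formula gives
\[
v((2i-1)!!)=v((2i)!)-v(i!)\geq\frac{i}{p-1}-\lambda .
\]
For $m\leq g$, the polynomial $P_m$ has degree $2m$ in $a$ and satisfies $v(P_m)\geq-2m/(p-1)$. Hence $v(Z(P_m))\geq-m/(p-1)-n\lambda$. In the coefficient of $\hbar^g$ in \eqref{eq:buryak}, this term is multiplied by a polynomial of valuation at least $-(g-m)/(p-1)$. The upper bound follows.
\end{proof}

\section{Congruences for extremal intersection numbers}\label{s:congruences}
Throughout this Section $p\geq 5$ and $h=(p-1)/2$. For $n\geq 2$ and $m\geq 0$ we set
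\[
Q_m\df p^{\floor{m/h}}P_m,\qquad A\df\Zp[x][x_1^{-1}].
\]
By Corollary \ref{c:upper} we have $Q_m\in\Zp[a,x]$. The point of the next Lemma is that $Q_m$ effectively depends on only $n-1$ of the variables $a_j$.

\begin{lem}\label{l:reduction}
Let $n\geq 2$.
\begin{enumerate}
\item[(a)] If $m>(n-1)h$, then $Z(Q_m)\equiv 0\pmod p$.
\item[(b)] If $m=(n-1)h$, then $Z(Q_m)\equiv(x_2\cdots x_n)^hU\pmod{pA}$ for some $U\in A$ with
\[
U(x_1,0,\ldots,0)\equiv\left((-1)^{h+1}(p-2)!!\right)^{n-1}x_1^{(n-1)p-1}\pmod p.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $j\geq 2$ put $b_j=a_j-a_1x_j/x_1$. Taking $t=-a_1/x_1$ in Lemma \ref{l:special}(a), we find that
\[
Q_m(a;x)=Q_m(0,b_2,\ldots,b_n;x).
\]
The right side is a form of degree $2m$ in $b_2,\ldots,b_n$ with coefficients in $\Zp[x]$. By Lemma \ref{l:wickmodp}, a monomial in the $b_j$ has character in $pA$ unless all of its exponents are at most $p-1=2h$. If $m>(n-1)h$ there is no such monomial. Since $pA\cap\Zp[x]=p\Zp[x]$, this proves (a).

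If $m=(n-1)h$ there is exactly one, and so
\[
Z(Q_m)\equiv c(x)\,Z\left((b_2\cdots b_n)^{p-1}\right)\pmod{pA},
\]
where $c(x)\in\Zp[x]$ is the coefficient of $(a_2\cdots a_n)^{p-1}$ in $Q_m$. Lemma \ref{l:special}(b), together with the theorems of Fermat and Wilson, gives
\begin{equation}\label{eq:c}
c(x_1,0,\ldots,0)=x_1^{n-2}\left(\frac{p\,x_1^{p-1}}{2^{p-1}\,p!}\right)^{n-1}\equiv(-1)^{n-1}x_1^{(n-1)p-1}\pmod p.
\end{equation}

We evaluate the other factor by Wick's formula. The contractions are
\[
Z(b_j^2)=-x_j\left(1+\frac{x_j}{x_1}\right),\qquad Z(b_ib_j)=-\frac{x_ix_j}{x_1}\quad(i\neq j).
\]
Consider a matching in which $e_j$ of the $2h$ copies of $b_j$ are paired with forms $b_i$, $i\neq j$. It contains $h-e_j/2$ pairs of copies of $b_j$, so its contribution is divisible by $x_j^{h+e_j/2}$. It follows that
\[
Z\left((b_2\cdots b_n)^{p-1}\right)=(x_2\cdots x_n)^hV,\qquad V\in A,
\]
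and that only the matchings with all $e_j=0$ contribute to $V(x_1,0,\ldots,0)$. There are $((p-2)!!)^{n-1}$ of these, and each contributes $(-1)^{(n-1)h}$. In view of \eqref{eq:c}, part (b) holds with $U=cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:extremal}]
Recall that $g=kh+r$. We first claim that
\begin{equation}\label{eq:small}
v((g-m)!)<k-\floor{m/h}\qquad\text{for }0\leq m<kh.
\end{equation}
Indeed, let $i=k-\floor{m/h}\geq 1$. Then $1\leq g-m\leq ih+r<(i+1)h$, and Legendre's estimate gives $v((g-m)!)<(i+1)/2\leq i$.

The case $m=0$ of \eqref{eq:small} shows, by \eqref{eq:basic}, that the one-point number is not extremal. So assume that $2\leq n\leq k+1$. The coefficient of $\hbar^g$ in \eqref{eq:buryak} reads
\begin{equation}\label{eq:expanded}
p^kXF_{g,n}=\sum_{m=0}^g\frac{p^{\,k-\floor{m/h}}}{24^{g-m}\,(g-m)!}\,X^{3(g-m)}Z(Q_m).
\end{equation}
The terms with $m<kh$ vanish modulo $p$ by \eqref{eq:small}. If $kh\leq m\leq g$, then $\floor{m/h}=k$ and $g-m<p$, so the scalar in \eqref{eq:expanded} is a $p$-adic unit. By Lemma \ref{l:reduction}(a), such a term also vanishes modulo $p$ unless $m\leq(n-1)h$. This inequality forces $n=k+1$ and $m=kh$.

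If $n\leq k$, we conclude that $p^kXF_{g,n}\equiv 0$, and hence that $p^kF_{g,n}\equiv 0\pmod p$. This is part (a).

If $n=k+1$, then Lemma \ref{l:reduction}(b) gives
\[
X\cdot p^kF_{g,n}\equiv\frac{X^{3r}}{24^r\,r!}\,(x_2\cdots x_n)^hU\pmod{pA}.
\]
Here $p^kF_{g,n}\in\Zp[x]$ by Corollary \ref{c:upper}. The ring $A/pA$ is a unique factorization domain in which $X$ is prime to $x_2,\ldots,x_n$. Therefore $p^kF_{g,n}$ is divisible modulo $p$ by $x_j^h$ for each $j\geq 2$, and by symmetry also by $x_1^h$. This proves (b).

Finally, divide the last congruence by $(x_2\cdots x_n)^h$ and set $x_2=\cdots=x_n=0$. The coefficient of $(x_2\cdots x_n)^h$ in $p^kF_{g,n}$ is then seen to be congruent to
\[
\frac{x_1^{3r-1}}{24^r\,r!}\,U(x_1,0,\ldots,0)\equiv\frac{\left((-1)^{h+1}(p-2)!!\right)^k}{24^r\,r!}\,x_1^{kp+3r-2}.
\]
This is the congruence in (c). Its right side is a $p$-adic unit, so the intersection number is extremal.
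\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollary \ref{c:upper}, every $D_{g,n}$ divides $\delta_g$. For $p=2$ and $p=3$, the one-point number $1/(24^gg!)$ and Lemma \ref{l:monotone} show that $v(D_{g,n})=v(\delta_g)$ for all $n\geq 1$.

Let $p\geq 5$, so that $v(\delta_g)=k_p$. If $k_p=0$ there is nothing to prove. Otherwise, Theorem \ref{t:extremal} and Lemma \ref{l:monotone} show that $v(D_{g,n})=k_p$ if and only if $n\geq k_p+1$. The largest of the integers $k_p$ with $p\geq 5$ is $k_5=\floor{g/2}$, and the Theorem follows.
\end{proof}

\begin{ex}
Take $p=5$ and $k=1$. For $r=0$ and $r=1$, the known values give
\[
5\langle\tau_2\tau_3\rangle_2=\frac{29}{1152}\equiv 2,\qquad 5\langle\tau_2\tau_6\rangle_3=\frac{77}{82944}\equiv 3\pmod 5.
\]
These agree with the residues $-3$ and $-3/24$ given by Theorem \ref{t:extremal}(c).
\end{ex}

\begin{rmk}
The integral of a monomial in the $\psi$-classes and the $\kappa$-classes of Arbarello and Cornalba is an integer combination of Witten--Kontsevich numbers of the same genus \cite{AC}. Thus $\delta_g$ is also the least common denominator of these mixed intersection numbers.
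\end{rmk}

\section{Chern numbers and Minkowski's bound}\label{s:chern}
In this Section $g\geq 2$, and we prove Theorem \ref{t:chern}. The upper bound is Minkowski's classical argument \cite{Minkowski} applied to level structures; compare \cite{EvdG} for moduli of abelian varieties.

\begin{lem}\label{l:level}
Every Chern number of $\Mbar_{g,n}$ lies in $M(2g)^{-1}\ZZ$.
\end{lem}
\begin{proof}
Let $\ell$ be an odd prime. Smooth curves with a symplectic level $\ell$ structure form an \'etale cover of $\mathcal{M}_g$ of degree
\[
N_\ell=\#\Sp_{2g}(\FF_\ell)=\ell^{g^2}\prod_{i=1}^g(\ell^{2i}-1).
\]
The normalization $Y$ of $\Mbar_g$ in this cover is a proper scheme \cite[\S 3]{Deligne}. The forgetful map $\Mbar_{g,n}\to\Mbar_g$ is representable, projective and flat. Therefore $Y\times_{\Mbar_g}\Mbar_{g,n}$ is a proper scheme, whose fundamental class pushes forward to $N_\ell$ times that of $\Mbar_{g,n}$. Chern numbers of a proper scheme are integers, so every Chern number of $\Mbar_{g,n}$ lies in $N_\ell^{-1}\ZZ$.

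Now let $p$ be odd, put $h=(p-1)/2$, and use Dirichlet's theorem to choose an $\ell$ that is a primitive root modulo $p^2$. Then $v(\ell^{2i}-1)$ equals $1+v(i/h)$ if $h$ divides $i$, and vanishes otherwise. Hence $v(N_\ell)=k_p+v(k_p!)$. For $p=2$ choose $\ell=3$. Then $v_2(9^i-1)=3+v_2(i)$, so that $v_2(N_3)=3g+v_2(g!)=v_2(M(2g))$.
\end{proof}

For the lower bound we use the Chern classes $\lambda_i$ of the Hodge bundle. Faber and Pandharipande \cite[Theorem 2]{FP} proved that
\begin{equation}\label{eq:FP}
1+\sum_{m\geq 1}\sum_{i=0}^m t^{2m}z^i\int_{\Mbar_{m,1}}\psi_1^{2m-2+i}\lambda_{m-i}=\left(\frac{t/2}{\sin(t/2)}\right)^{z+1}.
\end{equation}
The right side is $\exp((z+1)L)$, where
\[
L=\sum_{j\geq 1}c_jt^{2j},\qquad c_j=\pm\frac{B_{2j}}{2j\,(2j)!},
\]
and the $B_{2j}$ are the Bernoulli numbers.

\begin{lem}\label{l:hodge}
Let $p\geq 5$, let $h=(p-1)/2$ and let $k\geq 1$. One of the integrals in \eqref{eq:FP} with $m=kh$ has valuation at most $-k-v(k!)$.
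\end{lem}
\begin{proof}
By the theorems of von Staudt--Clausen and Adams \cite[Chapter 15]{IR}, we have $v(B_{2j})=-1$ if $h$ divides $j$, while $B_{2j}/2j\in\Zp$ otherwise. We claim that
\begin{equation}\label{eq:cj}
-v(c_j)\leq\frac{j-1}{h-1},\qquad\text{with equality only if }j=1\text{ or }j=h.
\end{equation}
We have $v(c_1)=0$ and $v(c_h)=-1$, and $v(c_j)\geq 0$ for $1<j<h$. If $j>h$ is not divisible by $h$, then
\[
-v(c_j)\leq v((2j)!)<\frac jh<\frac{j-1}{h-1}.
\]
If $j=ih$ with $i\geq 2$, then $v((2j)!)\leq i-1$, and so
\[
-v(c_j)\leq i+v(i)\leq i+\frac{i-1}{p-1}<i+\frac{i-1}{h-1}=\frac{j-1}{h-1}.
\]
This proves the claim.

The coefficient of $t^{2kh}$ in $L^k$ is the sum of the products $c_{j_1}\cdots c_{j_k}$ with $j_1+\cdots+j_k=kh$. By \eqref{eq:cj}, every such product has valuation greater than $-k$ except for $c_h^k$, whose valuation is $-k$. Thus the coefficient of $t^{2kh}(z+1)^k$ in $\exp((z+1)L)$ has valuation $-k-v(k!)$. The substitution $z\mapsto z+1$ does not change the valuation of a polynomial, and the Lemma follows from \eqref{eq:FP}.
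\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chern}]
By Lemma \ref{l:level}, it suffices to find for each $p$ a Chern number whose valuation is at most $-v(M(2g))$. For $p=2$ and $p=3$ we can use $\langle\tau_{3g-2}\rangle_g$.

Let $p\geq 5$, and write $g=m+r$ with $m=k_ph$ and $0\leq r<h$. We may assume that $k_p\geq 1$. Let
\[
I=\int_{\Mbar_{m,1}}\psi_1^{2m-2+i}\lambda_{m-i}
\]
be the integral furnished by Lemma \ref{l:hodge} with $k=k_p$. If $r=0$ we are done. Otherwise let $\Delta\subseteq\Mbar_{g,2}$ be the boundary divisor of curves that split into a part of genus $m$ containing the first point and a part of genus $r$ containing the second. The class $\psi_2^{3r-1}$ has top degree on $\Mbar_{r,2}$. Hence the splitting of the Hodge bundle along $\Delta$ and the string equation give
\[
\int_{\Mbar_{g,2}}c_1(\mathcal{O}(\Delta))\,\psi_1^{2m-1+i}\,\psi_2^{3r-1}\,\lambda_{m-i}=\frac{I}{24^r\,r!}.
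\]
Since $r<p$, this Chern number has the same valuation as $I$. The Theorem is proved.
\end{proof}

\begin{rmk}
The first genus in which $\delta_g\neq M(2g)$ is $g=10$. There the Witten--Kontsevich numbers have at most $5^5$ in their denominators, whereas by Lemma \ref{l:hodge} some one-point integral with a single Hodge class has $5^6$.
\end{rmk}

\begin{rmk}
We have not determined $D_{g,n}$ when $n\leq\floor{g/2}$. Proposition \ref{p:fixedn} shows that, for fixed $n$ and $p\geq 5$, its valuation is $g/(p-1)+O(\log g)$, which is about half that of $\delta_g$. An exact formula would require control of the character map modulo higher powers of $p$, and we do not attempt this here.
\end{rmk}

\end{document}
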